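\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frko}{\mathfrak o}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkD}{\mathfrak D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calh}{\mathcal H}
\newcommand{\calhnd}{\mathcal H^{\mathrm{nd}}}
\newcommand{\bfS}{\mathbf S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\ua}{{\underline a}}
\newcommand{\uc}{{\underline c}}
\newcommand{\upsi}{{\underline\psi}}
\newcommand{\vpi}{\varpi}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
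\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Gross-Keating invariant and the Watson filtration]{On the Gross-Keating invariant and the Watson filtration of a quadratic module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a quadratic module over the integers of a non-archimedean local field of characteristic zero.
Ikeda and Katsurada proved the fundamental theorems on its Gross-Keating invariant, using a theory of reduced forms when the field is dyadic.
In this paper, we show that every optimal basis of $L$ splits one canonical filtration, obtained by iterating Watson's transformation.
This gives a short proof of their theorems, which needs no reduced forms and is the same in all residue characteristics.
\end{abstract}
\maketitle

\section*{Introduction}

The Gross-Keating invariant first appeared in the formula of \cite{GK} for intersection numbers of modular correspondences.
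Forms in at most three variables are discussed by Bouw \cite{Bouw} and Yang \cite{Yang}.
The theory in any number of variables is due to Ikeda and Katsurada \cite{IK}, and it underlies their formula for the Siegel series \cite{IK2}.
Our aim is to give a simpler proof of the main results of \cite{IK}.
These are Theorems \ref{thm:0.1}--\ref{thm:0.5} below, numbered as in that paper.

We begin with the definitions.
Throughout, $F$ is a finite extension of $\QQ_p$ for an arbitrary prime $p$, with valuation ring $\frko$, maximal ideal $\frkp=\vpi\frko$, residue field $\frkk$ and normalized valuation $\ord$.
Write $\calh_n(\frko)$ for the set of symmetric $n\times n$ matrices $B=(b_{ij})$ with all $b_{ii}$ and $2b_{ij}$ in $\frko$, and $\calhnd_n(\frko)$ for the subset where $\det B\neq0$.
We put $B[U]={}^tUBU$.

\begin{definition}
For $B\in\calh_n(\frko)$, the set $S(B)$ consists of the sequences of integers $\ua=(a_1,\ldots,a_n)$ with $0\leq a_1\leq\cdots\leq a_n$ and
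\[
\ord(b_{ii})\geq a_i,\qquad \ord(2b_{ij})\geq (a_i+a_j)/2\qquad(1\leq i,j\leq n).
\]
Let $\bfS(\{B\})$ be the union of the sets $S(B[U])$ for $U\in\GL_n(\frko)$.
When $\det B\ne0$, the lexicographic maximum of $\bfS(\{B\})$ is called the Gross-Keating invariant $\GK(B)$, and $B$ is called optimal if this maximum lies in $S(B)$.
\end{definition}

Write $|\ua|=a_1+\cdots+a_n$.
Expanding the determinant gives $|\ua|\leq\ord(\det 2B)$ for $\ua\in\bfS(\{B\})$, so the maximum exists.

\begin{definition}
Let $B\in\calhnd_n(\frko)$ and $D_B=(-4)^{[n/2]}\det B$.
For even $n$, let $\frkD_B$ be the discriminant ideal of $F(\sqrt{D_B})/F$, and let $\xi_B$ be $1$, $-1$ or $0$ according as this extension is trivial, unramified quadratic or ramified.
For odd $n$, let $\eta_B$ be $1$ if $B$ has Witt index $(n-1)/2$ over $F$, and $-1$ otherwise; this is the Clifford invariant of $B$.
Finally, set
\[
\Delta(B)=
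\begin{cases}
\ord(D_B)&\text{for odd $n$,}\\
\ord(D_B)-\ord(\frkD_B)+1-\xi_B^2&\text{for even $n$.}
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:0.1}
Every $B\in\calhnd_n(\frko)$ satisfies $|\GK(B)|=\Delta(B)$.
\end{theorem}

In the rest of the introduction, $B\in\calhnd_n(\frko)$ is optimal and $\ua=\GK(B)$.
Let $G_\ua$ be the group of $(u_{ij})\in\GL_n(\frko)$ such that $\ord(u_{ij})\geq(a_j-a_i)/2$ for all $i,j$.
We write $B^{(m)}=(b_{ij})_{i,j\leq m}$ and $\ua^{(m)}=(a_1,\ldots,a_m)$.

\begin{theorem}\label{thm:0.2}
The matrices $U\in\GL_n(\frko)$ for which $B[U]$ is optimal are exactly the elements of $G_\ua$.
\end{theorem}

\begin{theorem}\label{thm:0.3}
Whenever $a_m<a_{m+1}$, the matrix $B^{(m)}$ is non-degenerate and optimal, with Gross-Keating invariant $\ua^{(m)}$.
\end{theorem}

\begin{theorem}\label{thm:0.4}
Let $B_1=B[U]$, $U\in\GL_n(\frko)$, be another optimal form, and let $a_m<a_{m+1}$.
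Then $\xi_{B^{(m)}}=\xi_{B_1^{(m)}}$ for even $m$, and $\eta_{B^{(m)}}=\eta_{B_1^{(m)}}$ for odd $m$.
\end{theorem}

Let $a^*_1<\cdots<a^*_r$ be the distinct entries of $\ua$, and let $n^*_s=\sharp\{i\mid a_i\leq a^*_s\}$.
Let $\zeta_s$ be $\xi_{B^{(n^*_s)}}$ or $\eta_{B^{(n^*_s)}}$ according as $n^*_s$ is even or odd.
Together with $\ua$, these numbers form the extended GK datum of $B$.

\begin{theorem}\label{thm:0.5}
Let $s$ be an index with $n^*_s$ odd.
\begin{itemize}
\item[(a)] If $n^*_1,\ldots,n^*_{s-1}$ are all even, then
\[
\zeta_s=\prod_{u=1}^{s-1}\zeta_u^{a^*_u+a^*_{u+1}}.
\]
\item[(b)] Otherwise, let $t$ be the last index before $s$ with $n^*_t$ odd.
If $|\ua^{(n^*_s)}|-a^*_s$ is even, then
\[
\zeta_s=\zeta_t\prod_{u=t+1}^{s-1}\zeta_u^{a^*_u+a^*_{u+1}}.
\]
\end{itemize}
\end{theorem}

For odd $p$, these theorems follow from the Jordan splitting.
For $p=2$, the proof in \cite{IK} classifies binary forms, attaches a class of reduced forms to each admissible involution of $\{1,\ldots,n\}$, shows that every form is equivalent to a reduced one, and then verifies the theorems for reduced forms.
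We know of no other proof for general $n$.
We replace this reduction theory by the following construction.

\begin{definition}\label{def:0.3}
Let $L=\frko^n$, $Q(x)={}^txBx$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$.
The Watson filtration of $L$ is given by $L_k=L$ for $k\leq0$ and
\[
L_{k+1}=\{x\in L_k\mid Q(x)\in\frkp^{k+1},\ (x,L_k)\subset\frkp^{k+1}\}\qquad(k\geq0).
\]
\end{definition}

The form $\vpi^{-k}Q$ makes $V_k=L_k/L_{k+1}$ a quadratic space over $\frkk$.
Put $d_k=\dim V_k$.
Put $\vep_k=0$ if $d_k$ is odd, $\vep_k=1$ if $V_k$ is hyperbolic or zero, and $\vep_k=-1$ otherwise.
Along with the theorems above, we obtain a description of the extended GK datum which involves no choice of basis.

\begin{theorem}\label{thm:0.6}
\textup{(1)} For every integer $k$,
\[
d_k=\sharp\{i\mid a_i\leq k,\ a_i\equiv k\bmod 2\}.
\]
Thus $k$ occurs in $\GK(B)$ exactly $d_k-d_{k-2}$ times.

\textup{(2)} If $a^*_s\leq k<a^*_{s+1}$, where $a^*_{r+1}=\infty$, then $n^*_s=d_{k-1}+d_k$ and
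\[
\zeta_s=
\begin{cases}
\vep_{k-1}\vep_k&\text{for even $n^*_s$,}\\
\vep_{k-1}+\vep_k&\text{for odd $n^*_s$.}
\end{cases}
\]
\end{theorem}

Several ingredients come from earlier work.
The passage from $L_k$ to $L_{k+1}$ is, up to scaling, the transformation of Watson \cite{Watson}.
The closest precursor of our argument is \cite[Lemmas 1.3 and 3.11]{IK}.
There the lattices $M_{a_i}$ of section \ref{sec:1} are introduced and, for a reduced form, characterized recursively in terms of $Q$.
Our point is that a characterization of this kind follows directly from lexicographic maximality, and can then serve as the foundation of the theory.
The rescaling to weights $0$ and $1$, the splitting off of planes and the use of an Eisenstein polynomial are taken from \cite[Propositions 2.3, 3.1 and 3.2]{IK}.
The use of two residue forms goes back to Springer \cite{Springer}; see Elomary and Tignol \cite{ET} for residue characteristic $2$.
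The case $k=0$ of Theorem \ref{thm:0.6} (1) appears in Cho and Yamauchi \cite{CY}, and Cho \cite{Cho} relates truncated GK data to the residue spaces of the local density formula.
For $F$ unramified over $\QQ_2$, a different formula for the extended GK datum is derived from \cite{IK} in \cite{CIKLY}.

The paper is arranged as follows.
In section \ref{sec:1}, we characterize optimal bases by means of the Watson filtration (Theorem \ref{thm:1.1}).
In section \ref{sec:2}, we compute $\Delta$, $\xi$ and $\eta$ from two residue forms (Proposition \ref{prop:2.1}).
Theorems \ref{thm:0.1}--\ref{thm:0.4} and \ref{thm:0.6} are deduced from these two results in section \ref{sec:3}, and Theorem \ref{thm:0.5} in section \ref{sec:4}.
No result of \cite{IK} is assumed.
Beyond the elements of quadratic form theory, we use only the textbook facts (A)--(C) stated in section \ref{sec:2}.

\section*{Notation}

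The integer part of a real number $x$ is $[x]$, and $\ord(0)=+\infty$.
For any quadratic form, $(x,y)$ denotes the associated bilinear form, normalized as in Definition \ref{def:0.3}.
The symbol $\perp$ indicates an orthogonal direct sum, and $\oplus$ a direct sum which need not be orthogonal.

A quadratic module $(L,Q)$ is a free $\frko$-module of finite rank with an $\frko$-valued quadratic form.
Its matrix in a basis $\upsi=(\psi_1,\ldots,\psi_n)$ is $B=((\psi_i,\psi_j)/2)\in\calh_n(\frko)$.
If $\det B\neq0$, we also write $D_L$, $\Delta(L)$, $\xi_L$, $\eta_L$ for the invariants of $B$.
The first is defined up to the square of a unit, and $D_L=1$ for $L=0$.

The radical of a quadratic space $(W,q)$ over $\frkk$ is the subspace
\[
\rad W=\{x\in W\mid q(x)=0,\ (x,W)=0\}.
\]
We call $W$ regular if $\rad W=0$.
When $p=2$, the bilinear form of a regular space may be degenerate.

\section{Weighted bases and the Watson filtration}\label{sec:1}

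Let $(L,Q)$ be a quadratic module, possibly degenerate, and define $L_k$ as in Definition \ref{def:0.3}.
Inductively, $L_k$ is a submodule with $Q(L_k)\subset\frkp^k$, and $L_{k+1}$ is the inverse image of the radical of $(L_k/\vpi L_k,\vpi^{-k}Q)$.
In particular the quadratic spaces $V_k$ are well defined.

Fix a basis $\upsi$ of $L$, with matrix $B$, and a sequence $\ua\in S(B)$.
We call $(\upsi,\ua)$ a weighted basis and $a_i$ the weight of $\psi_i$.
For $k\in\ZZ$, put
\[
M_k=\Bigl\{\sum_i x_i\psi_i\in L\Bigm| \ord(x_i)\geq\frac{k-a_i}2\ \text{ for all }i\Bigr\}.
\]
Expanding $Q(x)$ and $(x,y)$ in coordinates, we find
\begin{equation}\label{eq:1.1}
\ord(Q(x))\geq k,\qquad \ord((x,y))\geq\frac{k+l}2\qquad(x\in M_k,\ y\in M_l).
\end{equation}
Since orders are integers, this gives $(M_k,M_{k+1})\subset\frkp^{k+1}$.
Moreover $\vpi M_k\subset M_{k+2}\subset M_{k+1}$.
Hence $\vpi^{-k}Q$ makes
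\[
W_k=M_k/M_{k+1}
\]
a quadratic space over $\frkk$.
A basis of $W_k$ is formed by the classes of
\begin{equation}\label{eq:1.2}
\vpi^{(k-a_i)/2}\psi_i\qquad(a_i\leq k,\ a_i\equiv k\bmod2).
\end{equation}
In particular $W_k=0$ for $k<0$.
Multiplication by $\vpi$ maps $W_{k-2}$ isometrically onto the subspace of $W_k$ spanned by the vectors \eqref{eq:1.2} with $a_i<k$.

\begin{lemma}\label{lem:1.1}
Suppose that some $W_k$ is not regular.
Take the least such $k$, and let $m=\sharp\{i\mid a_i\leq k\}$.
Then $a_m=k$, and
\[
\ua'=(a_1,\ldots,a_{m-1},k+1,\ldots,k+1)\in\bfS(\{B\}).
\]
\end{lemma}

\begin{proof}
Let $x=\sum x_i\psi_i\in M_k$ represent a non-zero element of $\rad W_k$, so that
\[
Q(x)\in\frkp^{k+1},\qquad (x,M_k)\subset\frkp^{k+1}.
\]
As $W_{k-2}$ is regular, its image in $W_k$ does not contain the class of $x$.
Therefore $x_i$ is a unit for some $i$ with $a_i=k$.
Thus $a_m=k$, and after permuting the basis vectors of weight $k$ we may suppose that $x_m$ is a unit.

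Replace $\psi_m$ by $x$.
We check that $\ua'$ is a sequence of weights for the new basis.
The inequalities not involving $x$ hold because $a'_i\leq a_i$ for $i\neq m$, and we know that $\ord(Q(x))\geq k+1$.
For $i\neq m$, put $h=[(k+1-a'_i)/2]$.
Then $h\geq0$ and $h\geq(k-a_i)/2$, so $\vpi^h\psi_i\in M_k$.
It follows that
\[
\ord((x,\psi_i))\geq k+1-h\geq\frac{k+1+a'_i}2. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:1.1}
For a weighted basis $(\upsi,\ua)$ with matrix $B$, the following are equivalent.
\begin{itemize}
\item[(1)] $B$ is non-degenerate and $\GK(B)=\ua$.
\item[(2)] $W_k$ is regular for every $k$.
\item[(3)] $M_k=L_k$ for every $k$.
\end{itemize}
\end{theorem}

\begin{proof}
The sequence $\ua'$ of Lemma \ref{lem:1.1} is lexicographically greater than $\ua$.
Hence (1) implies (2).

Assume (2).
We have $M_k=L=L_k$ for $k\leq0$.
If $k\geq0$ and $M_k=L_k$, then $L_{k+1}$ is by definition the inverse image of $\rad W_k=0$ in $M_k$, which is $M_{k+1}$.
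This proves (3).

Assume (3).
If $x\in L$ and $(x,L)=0$, then also $Q(x)=0$, so $x\in\bigcap L_k=\bigcap M_k=0$.
Thus $B$ is non-degenerate.
Counting the vectors \eqref{eq:1.2}, we get
\[
\sharp\{i\mid a_i\leq k\}=\dim V_{k-1}+\dim V_k\qquad(k\in\ZZ).
\]
Hence all weighted bases of $L$ satisfying (3) have the same weights.
By definition, $L$ has a weighted basis with weights $\GK(B)$, and it satisfies (3) by the implications already proved.
Therefore $\ua=\GK(B)$.
\end{proof}

\begin{remark}
The proof is constructive.
Start with any basis of a non-degenerate $L$ and the weights $(0,\ldots,0)$, and apply Lemma \ref{lem:1.1} as long as possible.
The process stops because $\bfS(\{B\})$ is finite, and by Theorem \ref{thm:1.1} it stops at an optimal form.
\end{remark}

\section{Forms of weights $0$ and $1$}\label{sec:2}

We use the following standard facts, valid for all $p$.
For (A), see \cite[Chapter 11]{Taylor}, and for (B) and (C), see \cite[Chapters I--III]{Serre}.

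\begin{itemize}
\item[(A)] A regular quadratic space $W$ over $\frkk$ is an orthogonal sum of hyperbolic planes and an anisotropic space, whose dimension is at most $2$ and depends only on $W$.
The bilinear form of an anisotropic plane is non-degenerate.
\item[(B)] Let $f(t)=\alpha t^2+\beta t+\gamma\in\frko[t]$ with $\alpha\in\frko^\times$, and let $\delta=\beta^2-4\alpha\gamma$.
If $\delta$ is a unit, then $F(\sqrt\delta)/F$ is trivial or unramified quadratic according as $f$ has a root modulo $\frkp$ or not.
If $f$ is an Eisenstein polynomial, then $F(\sqrt\delta)/F$ is ramified, with discriminant ideal $\delta\frko$.
\item[(C)] If $F(\sqrt\delta)/F$ is unramified and $D\in F^\times$, then $F(\sqrt D)/F$ and $F(\sqrt{\delta D})/F$ have the same discriminant ideal.
(The order of a discriminant is unchanged by the unramified base change to $F(\sqrt\delta)$.)
\end{itemize}

For $W$ as in (A), put $\vep(W)=1$, $0$ or $-1$ according as the anisotropic part has dimension $0$, $1$ or $2$.
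Thus $\vep_k=\vep(V_k)$.

\begin{proposition}\label{prop:2.1}
Let $X=X_0\oplus X_1$ be a non-degenerate quadratic module of rank $n$, with $Q(X_1)\subset\frkp$ and $(X_0,X_1)\subset\frkp$.
Suppose that the spaces $\bar X_j=(X_j/\vpi X_j,\vpi^{-j}Q)$, $j=0,1$, are regular.
Then $\Delta(X)=\rank X_1$, and
\begin{align*}
\xi_X&=\vep(\bar X_0)\,\vep(\bar X_1)&&\text{for even $n$,}\\
\eta_X&=\vep(\bar X_0)+\vep(\bar X_1)&&\text{for odd $n$.}
\end{align*}
\end{proposition}

\begin{proof}
We argue by induction on $n$.

\medskip\noindent\textbf{Step 1.}
Suppose that $X_0$ and $X_1$ have rank at most $1$.
For $n\leq1$ the assertions are immediate from the definitions.
For $n=2$ we have $Q=\alpha x^2+\beta xy+\gamma y^2$ with $\ord(\alpha)=0$, $\ord(\beta)\geq1$ and $\ord(\gamma)=1$.
Since $D_X=\beta^2-4\alpha\gamma$, the Eisenstein case of (B) gives $\xi_X=0$ and $\Delta(X)=1$, as required.

\medskip\noindent\textbf{Step 2.}
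In all other cases we split off a plane.
If some $\bar X_j$ is isotropic, let $\bar K$ be a hyperbolic plane in it.
If not, then some $\bar X_j$ is an anisotropic plane by (A), and we let $\bar K=\bar X_j$.
Choose a basis of $\bar K$ whose first vector is anisotropic, lift it to $X_j$, and let $K$ be the span of the lifts.
Then
\[
Q|_K=\vpi^j(\alpha x^2+\beta xy+\gamma y^2),
\]
where $\alpha$ and $\delta=\beta^2-4\alpha\gamma$ are units.

Let $\pi$ be the orthogonal projection of $X\otimes F$ onto $K\otimes F$.
The bilinear form $\vpi^{-j}(\ ,\ )$ is unimodular on $K$, while $(X_j,K)\subset\frkp^j$ and $(X_{1-j},K)\subset\frkp$.
Hence $\pi(X_j)=K$ and $\pi(X_{1-j})\subset\vpi^{1-j}K$.
Putting $X'_i=(1-\pi)X_i$, we obtain
\[
X_j=K\perp X'_j,\qquad X=K\perp X',\qquad X'=X'_0\oplus X'_1.
\]
For $x\in X_{1-j}$ and $y\in X'_j$, we have $(x-\pi x,y)=(x,y)\in\frkp$ and
\[
Q(x-\pi x)=Q(x)-Q(\pi x)\equiv Q(x)\mod\frkp^{2-j}.
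\]
Thus $\bar X'_{1-j}\simeq\bar X_{1-j}$ and $\bar X_j=\bar K\perp\bar X'_j$, and $X'$ satisfies the hypotheses of the proposition.
By the choice of $\bar K$, we have $\vep(\bar X_j)=\vep(\bar K)\vep(\bar X'_j)$.

\medskip\noindent\textbf{Step 3.}
We have $D_X=\vpi^{2j}\delta D_{X'}$.
By (B), the extension $F(\sqrt\delta)/F$ is trivial if $\vep(\bar K)=1$, and unramified quadratic if $\vep(\bar K)=-1$.
For even $n$, it follows that $\xi_X=\vep(\bar K)\xi_{X'}$.
Using (C), we get $\Delta(X)=\Delta(X')+2j$ for all $n$.
The formulas for $\Delta(X)$ and $\xi_X$ now follow from those for $X'$.

Finally, let $n$ be odd.
If $\bar K$ is hyperbolic, then $\delta$ is a square and $K\otimes F$ is hyperbolic.
Hence $\eta_X=\eta_{X'}$, and the induction applies.
Otherwise $\bar X_0$ and $\bar X_1$ are both anisotropic, so $n=3$ and $\vep(\bar X_0)+\vep(\bar X_1)=-1$.
Suppose that $Q(x_0+x_1)=0$ with $x_i\in X_i$.
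Reduction modulo $\frkp$ gives $x_0\in\vpi X_0$, and then reduction modulo $\frkp^2$ gives $x_1\in\vpi X_1$.
So $Q$ has no primitive zero, and $\eta_X=-1$.
\end{proof}

\section{Optimal forms}\label{sec:3}

Since $\GK$ and $\Delta$ are invariant under $\GL_n(\frko)$, Theorem \ref{thm:0.1} need only be proved for optimal forms.
In the next four proofs, $B$ is optimal, $\ua=\GK(B)$, and $\upsi$ is a basis of $L$ with matrix $B$.
By Theorem \ref{thm:1.1}, we have $M_k=L_k$, and $W_k=V_k$ is regular, for all $k$.

\begin{proof}[Proof of Theorem \ref{thm:0.2}]
The matrix $B[U]$ belongs to the basis $\phi_j=\sum_iu_{ij}\psi_i$.
The condition $U\in G_\ua$ says that $\phi_j\in M_{a_j}=L_{a_j}$ for all $j$.
If it holds, then $\ua\in S(B[U])$ by \eqref{eq:1.1}.
Conversely, if $\ua\in S(B[U])$, then Theorem \ref{thm:1.1} for the weighted basis $(\underline\phi,\ua)$ gives $\phi_j\in L_{a_j}$.
\end{proof}

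\begin{proof}[Proof of Theorem \ref{thm:0.3}]
Let $W'_k$ be the spaces attached to the basis $(\psi_1,\ldots,\psi_m)$ of $\sum_{i\leq m}\frko\psi_i$ with weights $\ua^{(m)}$.
By \eqref{eq:1.2}, we have $W'_k\simeq W_k$ for $k\leq a_m$, and $W'_k\simeq W'_{k-2}$ for $k>a_m$.
Hence every $W'_k$ is regular, and Theorem \ref{thm:1.1} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:0.1} and \ref{thm:0.6}]
Theorem \ref{thm:0.6} (1) holds because \eqref{eq:1.2} is a basis of $V_k$.
Let $a^*_s\leq k<a^*_{s+1}$ and $m=n^*_s$.
Then $m=\sharp\{i\mid a_i\leq k\}=d_{k-1}+d_k$.
Inside $L\otimes F$, put
\[
X_j=\bigoplus_{\substack{i\leq m\\ a_i\equiv j\bmod2}}\frko\,\vpi^{-[a_i/2]}\psi_i\quad(j=0,1),\qquad X=X_0\oplus X_1.
\]
Since $\ua\in S(B)$, we have $Q(X_j)\subset\frkp^j$ and $(X_0,X_1)\subset\frkp$.
The module $X$ is non-degenerate, by Theorem \ref{thm:0.3} if $m<n$.
Let $l$ be the element of $\{k-1,k\}$ with $l\equiv j\bmod2$.
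Multiplication by $\vpi^{(l-j)/2}$ carries the given basis of $X_j$ to the basis \eqref{eq:1.2} of $W_l$, and so induces an isometry $\bar X_j\simeq V_l$.
Thus Proposition \ref{prop:2.1} applies to $X$.

Over $F$, the matrix $B^{(m)}$ and the module $X$ define the same quadratic space, so they have the same $\xi$ or $\eta$.
This proves Theorem \ref{thm:0.6} (2).
Comparing determinants, we also get
\begin{equation}\label{eq:3.1}
\Delta(B^{(m)})=2\sum_{i\leq m}\Bigl[\frac{a_i}2\Bigr]+\Delta(X)
=2\sum_{i\leq m}\Bigl[\frac{a_i}2\Bigr]+\rank X_1=|\ua^{(m)}|.
\end{equation}
The case $m=n$ is Theorem \ref{thm:0.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:0.4}]
We have $m=n^*_s$ for some $s$.
Theorem \ref{thm:0.6} (2) expresses $\zeta_s$ through the spaces $V_k$, which do not depend on the basis.
\end{proof}

Although it is not needed for the theorems of the introduction, we also recover the criterion of \cite[Theorem 5.1]{IK}.

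\begin{corollary}
Let $B\in\calhnd_n(\frko)$ be arbitrary and $\ua\in S(B)$.
In order that $\GK(B)=\ua$, it is necessary and sufficient that $B^{(m)}$ be non-degenerate with $\Delta(B^{(m)})=|\ua^{(m)}|$ whenever $m=n$ or $a_m<a_{m+1}$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:0.3} and \eqref{eq:3.1}.
For sufficiency, we first show that $|\uc|\leq\Delta(T)$ for any non-degenerate $T$ and $\uc\in S(T)$.
Divide the $i$-th basis vector by $\vpi^{[c_i/2]}$, lower its weight by $2[c_i/2]$, and reorder.
Both sides drop by the same amount, so we may suppose that all $c_i\leq1$.
A non-decreasing sequence which is lexicographically at least $\uc$ is then termwise at least $\uc$.
Hence $|\uc|\leq|\GK(T)|=\Delta(T)$.

Now suppose that the condition holds but $\GK(B)\neq\ua$.
By Theorem \ref{thm:1.1}, we can take $k$ and $m$ as in Lemma \ref{lem:1.1}.
The spaces $W_l$ with $l\leq k$ are the same for $B$ and $B^{(m)}$, so that lemma gives $(a_1,\ldots,a_{m-1},a_m+1)\in\bfS(\{B^{(m)}\})$.
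Hence $\Delta(B^{(m)})>|\ua^{(m)}|$, a contradiction.
\end{proof}

\section{Extended GK data}\label{sec:4}

We return to the notation of the introduction.
Fix $s$, and put $m=n^*_s$ and $c=a^*_s$.
By Theorem \ref{thm:0.6} (1), exactly $d_{c-1}$ of the numbers $a_1,\ldots,a_m$ have parity opposite to $c$.
Thus
\begin{equation}\label{eq:4.1}
|\ua^{(m)}|\equiv mc+d_{c-1}\mod 2.
\end{equation}
If $m=d_{c-1}+d_c$ is even, it follows that $\zeta_s=\vep_{c-1}\vep_c$ is non-zero exactly when $|\ua^{(m)}|$ is even.
This fact and Theorem \ref{thm:0.5} make up \cite[Theorem 6.1]{IK}.

\begin{proof}[Proof of Theorem \ref{thm:0.5}]
In case (a), put $t=0$ and $\zeta_0=1$.
In both cases, put $b=a^*_{t+1}$.
For $b\leq k<c$, the sum $d_{k-1}+d_k$ equals $n^*_u$ for some $u$ with $t<u<s$, and so is even.
Hence $d_{b-1},\ldots,d_{c-1}$ have the same parity.
They are all even: in case (a) because $d_{b-1}=0$, and in case (b) because $d_{c-1}$ is even by \eqref{eq:4.1}.
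Therefore $\vep_{b-1},\ldots,\vep_{c-1}\in\{\pm1\}$.

As $n^*_s$ is odd, $d_c$ is odd, and Theorem \ref{thm:0.6} (2) with $k=c$ gives $\zeta_s=\vep_{c-1}$.
In case (b), $d_{b-2}=n^*_t-d_{b-1}$ is odd, and the same formula with $k=b-1$ gives $\zeta_t=\vep_{b-1}$.
This equality also holds in case (a), where $V_{b-1}=0$.
Applying Theorem \ref{thm:0.6} (2) to each factor of a telescoping product, we obtain
\[
\zeta_s=\vep_{c-1}=\vep_{b-1}\prod_{k=b}^{c-1}\vep_{k-1}\vep_k
=\zeta_t\prod_{u=t+1}^{s-1}\zeta_u^{a^*_{u+1}-a^*_u}.
\]
All these $\zeta_u$ are $\pm1$, so the exponents may be replaced by $a^*_u+a^*_{u+1}$.
\end{proof}

\begin{example}
Let $F=\QQ_2$ and $Q=x_1^2+x_2^2+x_3^2+x_4^2$.
Then $L_1$ consists of the vectors with even coordinate sum, $L_2$ consists of those whose coordinates all have the same parity, and $L_3=2L_1$.
Thus $V_0$ is a line, and $V_1$ and $V_2$ are anisotropic planes.
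By Theorem \ref{thm:0.6}, the Gross-Keating invariant is $(0,1,1,2)$ and $(\zeta_1,\zeta_2,\zeta_3)=(1,-1,1)$.
This agrees with $D_L=16$, which gives $\Delta(L)=4$ and $\xi_L=1$.
\end{example}

\end{document}
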